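\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Net}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Geodesics of bounded discriminant]{Geodesics of bounded discriminant and tessellations of arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

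\begin{abstract}
A long random geodesic cuts a closed hyperbolic surface into polygons with the statistics of a Poisson line process. We determine what happens for the closed geodesics of an arithmetic surface over $\Q$, ordered by discriminant, and find that the Poisson law fails. For every $X$, the geodesics of discriminant at most $X$ cut the modular surface into triangles and quadrilaterals only, and the same holds on compact Shimura curves for large $X$. We count these cells, show that the proportion of triangles tends to $10/11$, and identify the local limit in terms of a random lattice. We also prove that the Poisson law does hold for almost all sparse sets of discriminants, however slowly their size tends to infinity.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For an integral binary quadratic form $v=[a,b,c]$ with discriminant $Q(v):=b^2-4ac>0$, let
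$$
S_v:=\left\{\tau=x+iy\in\HH: a|\tau|^2+bx+c=0\right\}.
$$
This is a geodesic of the upper half-plane, and its image on the modular surface is closed unless $Q(v)$ is a square. For $X\in\N$ we set
\begin{equation}\label{eqn:net}
\Net_X:=\bigcup_{0<Q(v)\leq X}S_v.
\end{equation}
We call the connected components of $\HH\setminus\Net_X$ \emph{cells}, and the points of $\HH$ lying on at least two of these geodesics \emph{vertices}.

A good deal is known about the distribution of the $S_v$. Duke \cite{Duke} proved that the closed geodesics of a large fundamental discriminant equidistribute. Their variance in small balls and annuli was studied by Humphries and Radziwi{\l}{\l} \cite{HR} and by de Faveri \cite{dF}. Jung and Sardari \cite{JS} proved equidistribution of their intersection points and angles, as conjectured by Rickards \cite{Rickards}. More recently, Ross and Xue \cite{RX} considered their distribution along a fixed rational geodesic and around a fixed CM point. These results concern one or two geodesics at a time, and they do not determine the shape of the cells.

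For \emph{random} geodesics the shape of the cells is known. Athreya, Lalley, Sapir, and Wroten \cite{ALSW} showed that a long random geodesic on a closed negatively curved surface converges, after magnification, to a Poisson line process, and that the statistics of its complementary polygons converge as well. In the Poisson tessellation no three lines are concurrent, $n$-gons have positive frequency for every $n\geq3$, and the proportion of triangles is $2-\frac{\pi^2}{6}=0.355\ldots$ (see \cite{Miles,ALSW}). It is natural to ask whether the geodesics attached to quadratic forms obey the same law. To our knowledge, this has not been decided for any arithmetic family. In this paper we settle the question for \eqref{eqn:net}.

Since \cite{ALSW} deals with closed surfaces, we work in a setting which includes some. Let $L$ be a lattice of signature $(2,1)$ whose quadratic form $Q(v)=\langle v,v\rangle$ takes integral values, and let $-\delta^2$, with $\delta>0$, be the determinant of its Gram matrix. We identify $\HH$ with one sheet of the hyperboloid $Q=-1$ in $L\otimes\R$ and put $S_v:=\HH\cap v^{\perp}$. The \emph{discriminant} of such a geodesic is $Q(v)$, where $v\in L$ is chosen primitive. Then \eqref{eqn:net} makes sense with $v$ running over $L$. We consider two cases.
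\begin{itemize}
\item In the \emph{modular case}, $L$ is the lattice of binary forms above, so that $\delta=2$, and $\Gamma:=\PSL_2(\Z)$.
\item In the \emph{compact case}, $L$ is anisotropic, and $\Gamma$ is a subgroup of finite index in the group of automorphisms of $L$ which preserve $\HH$ and its orientation. Then $\Gamma\backslash\HH$ is compact and every $S_v$ projects to a closed geodesic. All compact Shimura curves over $\Q$ arise in this way.
\end{itemize}
Our first result shows that pentagons never occur. Polygons are allowed to have ideal vertices.

\begin{theorem}\label{thm:shape}
Suppose that $X\geq1$ in the modular case, and that $X$ is sufficiently large in the compact case. Then every cell of $\Net_X$ is a triangle or a quadrilateral, and all of its angles are smaller than $\frac{2\pi}{3}$. The primitive vectors which define the three sides of a triangular cell form a basis of $L$.
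\end{theorem}

\begin{remark}
The last assertion is an analogue of the determinant identity for neighboring Farey fractions. The closest earlier result which we know is Euclidean. Abou-Jaoud\'e \cite{AJ} proved that the lines $ax+by=c$ with $a,b,c\in\Z$, $|a|\leq m$, and $|b|\leq n$ cut the unit square into triangles and quadrilaterals. For a box, the number four reflects the four quadrants, since the difference of two normal vectors in the same quadrant lies in the box again. We also use differences of sides, but here the normal vectors range over a disc and this alone does not exclude pentagons.
\end{remark}

We next count the cells. Define
$$
\kappa:=\frac{\area(\Gamma\backslash\HH)}{24\pi\delta^2\zeta(3)},
$$
so that $\kappa=\frac{1}{288\zeta(3)}$ in the modular case.

\begin{theorem}\label{thm:count}
Let $F_3(X)$, $F_4(X)$, and $V(X)$ be the numbers of $\Gamma$-orbits of triangles, quadrilaterals, and vertices of $\Net_X$. Then, as $X\to\infty$,
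$$
F_3(X)\sim10\kappa X^3,\qquad F_4(X)\sim\kappa X^3,\qquad V(X)\sim6\kappa X^3.
$$
Asymptotically one half of the vertices lie on three or more geodesics.

In the modular case, the formulas for $F_3$ and $F_4$ remain true if the geodesics of square discriminant are omitted, and there are then $o(X^3)$ orbits of other cells.
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item The proportion of triangles therefore tends to $\frac{10}{11}$, independently of the surface.
\item For $X=9$ the modular surface is cut into $24$ triangles and $2$ quadrilaterals. The main terms are approximately $21.1$ and $2.1$.
\end{enumerate}
\end{remarks}

To describe the process which replaces the Poisson process, we magnify a neighborhood of a point $z\in\HH$. Fix an orthonormal basis $e_1,e_2$ of the tangent plane $z^{\perp}$, depending smoothly on $z$. At scale $\varepsilon>0$, the geodesic $S_v$ appears in the Klein model centered at $z$ as the line
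\begin{equation}\label{eqn:zoom}
\left\{(\xi_1,\xi_2)\in\R^2:\left\langle v,z+\varepsilon\xi_1e_1+\varepsilon\xi_2e_2\right\rangle=0\right\}.
\end{equation}
For $\DD\subset\N$, let $\LL(\DD,z,\varepsilon)$ be the set of lines obtained from the geodesics with discriminant in $\DD$. By a \emph{test function} we mean a continuous, compactly supported function $f\geq0$ on the space of lines in $\R^2$, and we write $f(\LL):=\sum_{\ell\in\LL}f(\ell)$. Random sets of lines converge in distribution if these sums do for every test function.

For $n\in\R^2\setminus\{0\}$ and $h\in\R$, let $\ell(n,h)$ be the line $n\cdot\xi+h=0$. To a lattice $\Lambda\subset\R^2\times\R$ we attach
$$
\LL(\Lambda):=\left\{\ell(n,h):(n,h)\in\Lambda,\ 0<|n|\leq1\right\}.
$$

\begin{theorem}\label{thm:local}
Let $z\in\HH$ be a random point with an absolutely continuous distribution. As $X\to\infty$, the set $\LL(\{1,\dots,X\},z,\delta X^{-3/2})$ converges in distribution to $\LL(\Lambda)$, where $\Lambda\subset\R^3$ is a Haar-random lattice of covolume one.
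\end{theorem}

\begin{remark}
The limit is not Poisson, because lattice vectors $u$, $u'$, and $u+u'$ give concurrent lines. Line processes built from random lattices go back to Kallenberg \cite{Kallenberg}. Our proof of Theorem \ref{thm:local} follows the method of Marklof and Str\"ombergsson \cite{MS}, which Marklof \cite{Marklof} applied to the dual problem of Farey points.
\end{remark}

This lattice structure comes from relations between different discriminants. It disappears when only a sparse set of discriminants is kept.

\begin{theorem}\label{thm:poisson}
Let $z$ be as in Theorem \ref{thm:local}, and suppose that $\eta=\eta(X)$ satisfies $\eta\to0$ and $\eta X\to\infty$. Form $\DD\subset\{1,\dots,X\}$ by including each integer independently with probability $\eta$, and put $\varepsilon:=\delta\eta^{-1}X^{-3/2}$. Then, for every test function $f$,
$$
\EE_z\,e^{-f(\LL(\DD,z,\varepsilon))}\longrightarrow\exp\left(-\int\left(1-e^{-f}\right)d\nu\right)
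$$
in probability with respect to $\DD$. Here $d\nu:=\frac{dp\,d\theta}{3\zeta(3)}$, where lines are written as $\xi_1\cos\theta+\xi_2\sin\theta=p$ with $p\in\R$ and $0\leq\theta<\pi$.
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item The right-hand side is the Laplace functional of the Poisson line process of intensity $\nu$. Thus almost all sets of about $M$ discriminants up to $X$ obey the Poisson law, provided that $M\to\infty$ and $M=o(X)$.
\item We do not prove a limit law for a single discriminant, nor for closed geodesics ordered by length. Theorem \ref{thm:poisson} comes close to the former problem but does not settle it.
\end{enumerate}
\end{remarks}

We end the introduction with an outline. Section \ref{sec:sides} collects some inequalities for the sides of a cell. In Section \ref{sec:pentagons} we exclude pentagons under a smallness condition, which we verify in Section \ref{sec:small} to obtain Theorem \ref{thm:shape}. Section \ref{sec:count} contains the proof of Theorem \ref{thm:count}. Theorems \ref{thm:local} and \ref{thm:poisson} are proven in Sections \ref{sec:local} and \ref{sec:poisson}.

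\section{Cells and their sides}\label{sec:sides}

In this section, we regard lattice vectors as functions on $\HH$ and compare them on a cell. For $v\in L\otimes\R$ and $z\in\HH$, write $v(z):=\langle v,z\rangle$ and let $v_z:=v+v(z)z$ be the projection of $v$ to the Euclidean plane $z^{\perp}$. Then
\begin{equation}\label{eqn:gradient}
|v_z|^2=Q(v)+v(z)^2.
\end{equation}
In the modular case we have $\langle[a,b,c],[a',b',c']\rangle=bb'-2ac'-2a'c$, and we identify $\tau$ with $-\frac{1}{2y}[1,-2x,|\tau|^2]$, so that
$$
v(\tau)=\frac{a|\tau|^2+bx+c}{y}.
$$
We describe cells by the signs of these functions. For a single discriminant in the modular case, this description and the local finiteness below are given by Bringmann, Kane, and Kohnen \cite[Section 5]{BKK}.

Fix a Euclidean norm $\|\cdot\|$ on $L\otimes\R$. If $K\subset\HH$ is compact, then $|v_z|^2+v(z)^2\asymp_K\|v\|^2$ for $z\in K$. Hence \eqref{eqn:gradient} gives
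\begin{equation}\label{eqn:compare}
Q(v)\asymp_K\|v\|^2\qquad\text{whenever }S_v\cap K\neq\emptyset.
\end{equation}
In particular, $\Net_X$ is locally finite, and its cells are open convex polygons.

Let $P$ be a cell. We write $u\preceq u'$ if $u(z)\leq u'(z)$ for all $z\in P$. Since $P$ is open, a nonzero $u\succeq0$ is strictly positive on $P$. A nonzero vector with $Q(u)\leq0$ has no zero in $\HH$, and a lattice vector with $0<Q(u)\leq X$ has no zero in $P$. Therefore
\begin{equation}\label{eqn:sign}
u\in L\text{ and }Q(u)\leq X\quad\Longrightarrow\quad u\succeq0\text{ or }u\preceq0.
\end{equation}
Each side of $P$ lies on $S_v$ for a unique primitive $v\in L$ with $v\succeq0$. We call $v$ a \emph{side vector} of $P$. It satisfies $0<Q(v)\leq X$.

\begin{lemma}\label{lem:sides}
Let $v$ be a side vector of $P$.
\begin{enumerate}
\item If $u\in L$ and $0\preceq u\preceq v$, then $u=0$ or $u=v$.
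\item If $v'\neq v$ is another side vector, then $Q(v-v')>X$ and
$$
\langle v,v'\rangle<\tfrac12\sqrt{Q(v)Q(v')}.
$$
\item If $t\in L\setminus\{0\}$ satisfies $t\succeq0$ and $Q(t)\leq2\langle v,t\rangle$, then $v\preceq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $u$ vanishes on the side belonging to $v$. Since $v$ is primitive, $u$ is an integral multiple of $v$, and the claim follows.

(2) If $Q(v-v')\leq X$, then $v$ and $v'$ are comparable by \eqref{eqn:sign}, contrary to (1). Consequently,
$$
2\langle v,v'\rangle<Q(v)+Q(v')-X\leq\min\{Q(v),Q(v')\}.
$$

(3) We have $Q(v-t)\leq Q(v)\leq X$, so that $v\preceq t$ or $t\preceq v$. In the second case $t=v$ by (1).
\end{proof}

\section{Excluding pentagons}\label{sec:pentagons}

We call a cell $P$ \emph{small} if it has finite area and finitely many sides, and if there is a point $z\in P$ at which $v(z)<1$ for all side vectors $v$. In this section, we determine the shape of small cells. The integrality of $Q$ allows us to replace $Q$ by the semidefinite form \eqref{eqn:gradient} without any error.

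\begin{proposition}\label{prop:shape}
A small cell has at most four sides. If it has three sides, then its side vectors form a basis of $L$.
\end{proposition}

The proof rests on a statement about five points in a disc. Indices are read modulo $5$.

\begin{lemma}\label{lem:five}
Suppose that $n_1,\dots,n_5$ are points of the open unit disc in $\R^2$ with mutual distances at least $1$, numbered counterclockwise around the origin. Then the following hold.
\begin{enumerate}
\item Every point of the open unit disc has distance less than $1$ from some $n_j$.
\item For all $i$, we have $|n_{i-1}+n_{i+1}-n_i|<1$.
\item For all $i$, we have $n_{i-1}+n_{i+1}\neq n_i+n_{i+2}$.
\end{enumerate}
\end{lemma}

We deduce the proposition first and return to the lemma afterwards.

\begin{proof}[Proof of Proposition \ref{prop:shape}]
Let $P$ be small, with $z\in P$ as in the definition. Put $n(u):=u_z/\sqrt{X+1}$, and call $u\in L$ \emph{short} if $|n(u)|<1$. By \eqref{eqn:gradient}, every side vector is short. Conversely, a short vector satisfies $Q(u)<X+1$, and hence $Q(u)\leq X$. Thus short vectors do not change sign on $P$, and by Lemma \ref{lem:sides} (2) the difference of two distinct side vectors is not short.

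Suppose that $P$ has at least five sides. Choose five side vectors $v_1,\dots,v_5$, numbered so that Lemma \ref{lem:five} applies to $n_j:=n(v_j)$, and set $d_i:=v_{i-1}+v_{i+1}$. We claim that, for each $i$,
\begin{equation}\label{eqn:descent}
d_i\succeq d_{i+1}\qquad\text{or}\qquad d_i\succeq d_{i-1}.
\end{equation}
For every integer $m$, the function $d_i-mv_i$ is positive at the interior points of the side belonging to $v_i$. By Lemma \ref{lem:five} (2), the vector $d_i-v_i$ is short, so $d_i-v_i\succeq0$. Let $m\geq1$ be the largest integer for which $w:=d_i-mv_i$ is short and $w\succeq0$. It exists because $v_i(z)>0$, and we have $w\neq0$.

By Lemma \ref{lem:five} (1), there is an index $j$ such that $w-v_j$ is short. Then $w\succeq v_j$ or $w\preceq v_j$, and in the second case $w=v_j$ by Lemma \ref{lem:sides} (1). Hence $w\succeq v_j$ in both cases. The maximality of $m$ shows that $j\neq i$. If $j=i\pm1$, then $v_{i\mp1}\succeq v_i$, which contradicts Lemma \ref{lem:sides} (1). Therefore $j=i\pm2$ and
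$$
d_i\succeq v_i+v_{i\pm2}=d_{i\pm1},
$$
which is \eqref{eqn:descent}.

Now choose $i$ for which $d_i(z)$ is minimal. By \eqref{eqn:descent}, one of the functions $d_i-d_{i\pm1}$ is nonnegative on $P$ and vanishes at $z$. It is therefore zero. This contradicts Lemma \ref{lem:five} (3), and so $P$ has at most four sides.

Next let $P$ be a triangle with side vectors $v_1,v_2,v_3$. These are linearly independent, and the ratio $v_1:v_2:v_3$ takes all positive values on $P$. A linear combination having both a positive and a negative coefficient thus changes sign on $P$. If it lies in $L$, then it is not short.

Suppose that $\sum t_iv_i\in L$, where $0\leq t_i<1$ are not all zero. By primitivity, at least two of the $t_i$ are positive. We use randomized rounding. Let $\beta_i\in\{0,1\}$ be independent random variables with means $t_i$, and put $u:=\sum(t_i-\beta_i)v_i\in L$. If $\varpi$ is the probability that $u$ has coefficients of both signs, then
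\begin{equation}\label{eqn:rounding}
\varpi\leq\EE\,|n(u)|^2=\sum_it_i(1-t_i)|n(v_i)|^2<\sum_i\left(t_i-t_i^2\right).
\end{equation}
If all $t_i$ are positive, then
$$
\varpi=1-\prod_it_i-\prod_i(1-t_i)=\sum_it_i-\sum_{i<j}t_it_j.
$$
If, say, $t_3=0$, then $\varpi=t_1+t_2-2t_1t_2$. In both cases $\varpi\geq\sum(t_i-t_i^2)$, contrary to \eqref{eqn:rounding}. Hence $v_1,v_2,v_3$ generate $L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:five}]
For $0<|n|<1$, define $\alpha(n):=\arccos(|n|/2)\in(\frac{\pi}{3},\frac{\pi}{2})$. For $m\neq0$, the inequality $|n-m|<1$ is equivalent to
$$
\cos\angle(n,m)>\frac{|n|^2+|m|^2-1}{2|n||m|}.
$$
The right-hand side is strictly increasing in $|m|$, and it equals $\cos\alpha(n)$ when $|m|=1$. It follows that
\begin{align}
|m|<1,\ |n-m|\geq1&\quad\Longrightarrow\quad\angle(n,m)>\alpha(n),\label{eqn:a}\\
|m|\geq1,\ |n-m|<1&\quad\Longrightarrow\quad\angle(n,m)<\alpha(n),\label{eqn:b}\\
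|m|=1,\ \angle(n,m)<\alpha(n)&\quad\Longrightarrow\quad|n-m|<1.\label{eqn:c}
\end{align}
Note that two points of the open unit disc at distance at least $1$ are both nonzero. Put $\alpha_i:=\alpha(n_i)$, and let $\theta_i$ be the counterclockwise angle from $n_i$ to $n_{i+1}$. Then $\sum\theta_i=2\pi$, and \eqref{eqn:a} gives
\begin{equation}\label{eqn:gaps}
\theta_i>\max\{\alpha_i,\alpha_{i+1}\}>\frac{\pi}{3},\qquad\text{whence}\qquad\frac{2\pi}{3}<\theta_i+\theta_{i+1}<\pi.
\end{equation}

(1) Otherwise we would have six points whose six consecutive angles all exceed $\frac{\pi}{3}$.

(2) We may take $i=2$. Put $u:=n_1+n_3$. By \eqref{eqn:gaps},
$$
|u|^2\leq|n_1|^2+|n_3|^2-|n_1||n_3|<1.
$$
Let $p$ and $p'$ be the unit vectors obtained by rotating $n_1/|n_1|$ through $\alpha_1$ and $-\alpha_1$, so that $p+p'=n_1$. The counterclockwise angle from $n_3$ to $p'$ is
$$
\beta:=\theta_3+\theta_4+\theta_5-\alpha_1=2\pi-\theta_1-\theta_2-\alpha_1.
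$$
The first expression shows that $\beta>\alpha_3+\frac{\pi}{3}>\pi-\alpha_3$, and the second that $\beta<\pi$. Hence $\angle(n_3,-p')<\alpha_3$, and \eqref{eqn:c} yields $|u-p|=|n_3+p'|<1$. By symmetry $|u-q|<1$, where $q$ is obtained by rotating $n_3/|n_3|$ through $-\alpha_3$.

By \eqref{eqn:gaps}, the unit vector $m:=n_2/|n_2|$ lies between $p$ and $q$. Thus $m=\lambda p+\mu q$ with $\lambda,\mu\geq0$ and $\lambda+\mu\geq1$. A unit vector has distance less than $1$ from $u$ precisely if its scalar product with $u$ exceeds $|u|^2/2$. This holds for $p$ and $q$, and therefore for $m$. The open disc of radius $1$ around $u$ hence contains both $0$ and $m$, and so it contains $n_2$.

(3) Again take $i=2$, and suppose that $n_1+n_3=n_2+n_4$. The vector $e:=n_1-n_2=n_4-n_3$ satisfies $|e|\geq1$, $|n_1-e|<1$, and $|n_4-e|<1$. By \eqref{eqn:b}, we have $\angle(n_4,e)<\alpha_4$ and $\angle(e,n_1)<\alpha_1$. Moreover,
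$$
\det(n_4,e)=\det(n_3,n_4)>0,\qquad\det(e,n_1)=\det(n_1,n_2)>0.
$$
The counterclockwise angle from $n_4$ to $n_1$ is therefore less than $\alpha_4+\alpha_1$. However, it equals $\theta_4+\theta_5$, and this contradicts \eqref{eqn:gaps}.
\end{proof}

\section{Smallness of the cells}\label{sec:small}

In this section, we verify the hypothesis of Proposition \ref{prop:shape}. In both cases we show that, with at most one exception, the side vectors of a cell $P$ are smaller than $1$ throughout $P$. This suffices, since we may then choose $z\in P$ close to the exceptional side.

\begin{proposition}\label{prop:modular}
In the modular case, every cell of $\Net_X$ is small for every $X\geq1$.
\end{proposition}

\begin{proof}
For $X\leq3$ only the discriminant $1$ occurs, and the cells are the translates of the ideal triangle with vertices $0,1,\infty$. Its side vectors $[0,1,0]$, $[0,-1,1]$, and $[1,-1,0]$ all take the value $1/\sqrt3$ at $e^{\pi i/3}$.

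Let $X\geq4$. The sides of the fundamental domain
$$
T:=\left\{\tau\in\HH:0<x<\tfrac12,\ |\tau|>1\right\}
$$
of $\PGL_2(\Z)$ have discriminants $1$, $4$, and $4$. Since $\PGL_2(\Z)$ acts by automorphisms of $L$, we may assume that $P\subset T$. Only finitely many geodesics of $\Net_X$ meet $T$, because those which reach above height $\sqrt X/2$ are vertical lines $x=-c/b$ with $b^2\leq X$. Thus $P$ has finite area and finitely many sides.

Consider $t_1:=[0,1,0]$ and $t_2:=[0,-2,1]$. On $T$, the functions $t_1(\tau)=x/y$ and $t_2(\tau)=(1-2x)/y$ take values in $(0,1)$. For a side vector $v=[a,b,c]$ we have
$$
Q(t_1)=1,\quad2\langle v,t_1\rangle=2b,\qquad Q(t_2)=4,\quad2\langle v,t_2\rangle=-4(a+b).
$$
By Lemma \ref{lem:sides} (3), $v<1$ on $P$ whenever $b\geq1$ or $a+b\leq-1$.

The remaining side vectors satisfy $0\leq-b\leq a$, and $a>0$ since $Q(v)>0$. We may write such a vector as $v=a[1,-2\sigma,\sigma^2-\rho^2]$, where $\sigma\in[0,\frac12]$ is the center and $\rho$ the radius of $S_v$. As $S_v$ meets the closure of $T$, we have $\rho\geq\frac{\sqrt3}{2}$. Any two such vectors therefore satisfy
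$$
\frac{\langle v,v'\rangle}{\sqrt{Q(v)Q(v')}}=\frac{\rho^2+\rho'^2-(\sigma-\sigma')^2}{2\rho\rho'}\geq1-\frac16.
$$
By Lemma \ref{lem:sides} (2), there is at most one of them.
\end{proof}

In the compact case there need not be any reflections, and we obtain the comparison vectors from Dirichlet's approximation theorem instead.

\begin{proposition}\label{prop:compact}
In the compact case, every cell of $\Net_X$ is small once $X$ is sufficiently large.
\end{proposition}

\begin{proof}
It is enough to treat cells which meet a compact set $K$ with $\Gamma K=\HH$. The $S_v$ with $v\in L$ are dense in the space of geodesics, so $K$ can be covered by finitely many arbitrarily small open triangles bounded by them. The maximal diameter of a cell thus tends to zero as $X\to\infty$. In particular, the cells are eventually bounded polygons.

Suppose that there are $X_k\to\infty$, cells $P_k$ of $\Net_{X_k}$ meeting $K$, and distinct side vectors $v_k,v_k'$, each of which takes a value at least $1$ somewhere on $P_k$. We may assume that $P_k$ shrinks to a point $z_0$. Then $Q(v_k)\to\infty$. Indeed, otherwise \eqref{eqn:compare} would give a subsequence along which $v_k$ is a fixed vector vanishing at $z_0$, and this vector would tend to zero uniformly on $P_k$. Likewise $Q(v_k')\to\infty$.

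Passing to a subsequence, $v_k/\sqrt{Q(v_k)}$ and $v_k'/\sqrt{Q(v_k')}$ converge to unit vectors $\omega,\omega'\in z_0^{\perp}$. Lemma \ref{lem:sides} (2) gives $\langle\omega,\omega'\rangle\leq\frac12$. Hence $w:=\omega-\omega'$ satisfies
$$
w(z_0)=0,\qquad\langle w,\omega\rangle\geq\tfrac12,\qquad\langle w,\omega'\rangle\leq-\tfrac12.
$$
By Dirichlet's theorem, positive integral multiples of $w$ come arbitrarily close to $L$. We may therefore fix $t\in L$ with
$$
|t(z_0)|<1,\qquad\langle t,\omega\rangle>0>\langle t,\omega'\rangle.
$$
For large $k$ we have $|t|<1$ on $P_k$, and by \eqref{eqn:sign} one of $\pm t$ is positive on $P_k$. Moreover, $\langle v_k,t\rangle$ and $\langle v_k',-t\rangle$ both tend to infinity. Lemma \ref{lem:sides} (3) now gives $v_k\preceq t$ or $v_k'\preceq-t$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
If two sides with side vectors $v,v'$ meet in $\HH$ at the interior angle $\theta$, then Lemma \ref{lem:sides} (2) gives
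$$
\cos\theta=-\frac{\langle v,v'\rangle}{\sqrt{Q(v)Q(v')}}>-\frac12.
$$
The other assertions follow from Propositions \ref{prop:shape}, \ref{prop:modular}, and \ref{prop:compact}.
\end{proof}

\section{Counting vertices and cells}\label{sec:count}

In this section, we prove Theorem \ref{thm:count}. Since only two shapes occur, it is enough to count vertices and corners, and both can be described by pairs of lattice vectors.

A \emph{frame} is a positively oriented basis $(v,w)$ of a rank two lattice of the form $L\cap z^{\perp}$ with $z\in\HH$. Its \emph{parameters} are
$$
r:=\sqrt{Q(v)/X},\qquad s:=\sqrt{Q(w)/X},\qquad\theta:=\angle(v,w).
$$
We require the following special case of Ekedahl's sieve (see \cite{Ekedahl} and \cite[Theorem 3.3]{Bhargava}), applied to the variety of $3\times2$ matrices of rank at most one, which has codimension two. Among the pairs $(v,w)\in L^2$ with $\|v\|,\|w\|\leq H$, the number which become linearly dependent modulo some prime $p>M$ is
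\begin{equation}\label{eqn:sieve}
O\left(H^6/M+H^5\right).
\end{equation}

\begin{lemma}\label{lem:frames}
Let $\Omega\subset(0,1]^2\times(0,\pi)$ be Jordan measurable. The number of $\Gamma$-orbits of frames with parameters in $\Omega$ is
$$
288\kappa X^3\int_{\Omega}r^2s^2\sin\theta\,dr\,ds\,d\theta+o\left(X^3\right).
$$
\end{lemma}

\begin{proof}
We first count the frames whose point $z$ lies in a compact Jordan measurable set $K\subset\HH$. Let $\mathcal{R}$ be the set of real pairs $(v,w)$ which are positively oriented bases of $z^{\perp}$ for some $z\in K$ and satisfy $(|v|,|w|,\angle(v,w))\in\Omega$. This set is bounded and Jordan measurable. Our frames are the points of $L^2\cap\sqrt X\mathcal{R}$ which are linearly independent modulo every prime. The proportion of independent pairs modulo $p$ is $(1-p^{-3})(1-p^{-2})$. Imposing this condition for $p\leq M$, using \eqref{eqn:sieve}, and letting $M\to\infty$, we find that their number is
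$$
\frac{\operatorname{vol}(\mathcal{R})}{\delta^2\zeta(2)\zeta(3)}X^3+o\left(X^3\right).
$$
Here volume is measured in orthonormal coordinates, in which $L$ has covolume $\delta$.

To compute the volume, use the coordinates $(v_z,v(z))$ and $(w_z,w(z))$ at a fixed point $z$. To first order, the common zero of $v$ and $w$ is displaced from $z$ by the solution $\xi\in z^{\perp}$ of $\langle v_z,\xi\rangle=-v(z)$ and $\langle w_z,\xi\rangle=-w(z)$. Hence
$$
dv\,dw=|\det(v_z,w_z)|\,dv_z\,dw_z\,d\mu(z),
$$
where $\mu$ is hyperbolic area. In polar coordinates this gives
$$
\operatorname{vol}(\mathcal{R})=2\pi\mu(K)\int_{\Omega}r^2s^2\sin\theta\,dr\,ds\,d\theta.
$$
We now note that
$$
\frac{2\pi\area(\Gamma\backslash\HH)}{\delta^2\zeta(2)\zeta(3)}=288\kappa.
$$
In the compact case, the lemma follows by taking for $K$ a fundamental polygon, whose boundary contributes $o(X^3)$.

In the modular case we truncate the standard fundamental domain. It then suffices to show that, for $Y\geq1$, there are $O(X^3/Y)$ frames with $r,s\leq1$ whose point satisfies $-\frac12\leq x<\frac12$ and $Y\leq y\leq2Y$. One of the two geodesics is not vertical, so we may assume that $Y\leq\sqrt X$. Each such frame has at least $Y$ integral translates with $|x|\leq2Y$, and all of these translates are distinct. A form $[a,b,c]$ whose geodesic passes through $\tau$ satisfies
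$$
b^2-4ac=(2ax+b)^2+4a^2y^2,\qquad c=-a|\tau|^2-bx.
$$
The forms in the translated frames therefore have $a\ll\sqrt X/Y$, $b\ll\sqrt X$, and $c\ll Y\sqrt X$. There are $O(X^{3/2})$ such forms, and hence $O(X^3)$ pairs, as required.
\end{proof}

A \emph{corner} is a cell together with one of its vertices in $\HH$. The next lemma is the usual description of Farey neighbors, applied in the plane $z^{\perp}$.

\begin{lemma}\label{lem:corners}
The corners of $\Net_X$ are in $\Gamma$-equivariant bijection with the frames which satisfy $Q(v),Q(w)\leq X<Q(v+w)$.
\end{lemma}

\begin{proof}
At a vertex $z$, arrange the primitive vectors of $L\cap z^{\perp}$ with $Q\leq X$ in counterclockwise order. The corners at $z$ correspond to the consecutive pairs $(v,w)$, the cell being the one adjacent to $z$ on which $v>0>w$.

If $v$ and $w$ are consecutive, then the triangle with vertices $0,v,w$ contains no further lattice point, by convexity of the disc $Q\leq X$. Thus $(v,w)$ is a frame. Since $v+w$ lies between $v$ and $w$, we have $Q(v+w)>X$.

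Conversely, suppose that a frame satisfies the stated inequalities. A lattice vector strictly between $v$ and $w$ has the form $jv+kw$ with $j,k\geq1$, and
$$
v+w=\frac{(jv+kw)+(k-1)v+(j-1)w}{j+k-1}.
$$
Convexity now forces $Q(jv+kw)>X$, so $v$ and $w$ are consecutive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $C(X)$ be the number of orbits of corners. We apply Lemma \ref{lem:frames} to the region given by Lemma \ref{lem:corners}. With $t^2=r^2+s^2+2rs\cos\theta$, the measure becomes $rst\,dr\,ds\,dt$, and the region is $r,s\leq1<t<r+s$. The integral of $rs((r+s)^2-1)$ over the unit square is $\frac29$, and its integral over the part with $r+s<1$ is $-\frac1{72}$. Our region thus has measure $\frac12(\frac29+\frac1{72})=\frac{17}{144}$, and
\begin{equation}\label{eqn:C}
C(X)\sim34\kappa X^3.
\end{equation}

A point $z$ is a vertex precisely if $L\cap z^{\perp}$ has a frame with $2|\langle v,w\rangle|\leq Q(v)\leq Q(w)\leq X$. If the first two inequalities are strict, then there are exactly two such reduced frames, namely $\pm(v,w)$. The cases of equality contribute $o(X^3)$ by Lemma \ref{lem:frames}, and there are only finitely many orbits of elliptic points. The region is $r\leq s\leq1$, $|\cos\theta|\leq\frac{r}{2s}$, which has measure
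$$
\int_0^1\int_0^sr^3s\,dr\,ds=\frac1{24}.
$$
Therefore
\begin{equation}\label{eqn:V}
V(X)\sim6\kappa X^3.
\end{equation}
For a reduced frame, the least length of a lattice vector which is proportional to neither $v$ nor $w$ is attained by one of $v\pm w$. Hence a third geodesic passes through $z$ precisely if $t\leq1$, where now $t^2=r^2+s^2-2rs|\cos\theta|$. Allowing for the two signs of $\cos\theta$, and using $r^2,s^2,t^2$ as variables, this part of the region has measure
$$
2\int_{\substack{r\leq s\leq t\leq1\\t^2\leq r^2+s^2}}rst\,dr\,ds\,dt=\frac14\int_0^1\frac{u^2}{4}\,du=\frac1{48}.
$$
This is one half of the total.

We turn to the cells. There are $O(1)$ orbits of cells with nontrivial stabilizer. In the modular case, there are $O(X)$ orbits of cells with an ideal vertex, since $\Net_X$ contains $O(X)$ vertical geodesics modulo translation. The exterior angles of a cell add up to $2\pi$ plus its area, and the interior angles around a vertex add up to $2\pi$. Summing over orbits and using Theorem \ref{thm:shape}, we obtain
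$$
F_3+F_4=\tfrac12C-V+O(X),\qquad3F_3+4F_4=C+O(X).
$$
Together with \eqref{eqn:C} and \eqref{eqn:V}, this yields $F_3\sim10\kappa X^3$ and $F_4\sim\kappa X^3$.

Finally, consider the square discriminants in the modular case. The proportion of $v$ modulo $p$ for which $Q(v)$ is a square is $\frac12+O(\frac1p)$, so the vectors of square discriminant have density zero in $L$. By the proof of Lemma \ref{lem:frames}, only $o(X^3)$ orbits of corners involve such a vector. Hence only $o(X^3)$ orbits of cells have a side of square discriminant. When these geodesics are omitted, all other cells are unchanged, and each new cell contains one of the exceptional ones. The last assertion follows.
\end{proof}

\section{The local limit}\label{sec:local}

In this section, we express the magnified picture in terms of a lattice and prove Theorem \ref{thm:local}. For $z\in\HH$ and $Y>0$, let $\Lambda_{z,Y}$ be the image of $L$ under
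$$
v\longmapsto(n,h):=\left(\frac{\langle v,e_1\rangle}{\sqrt Y},\ \frac{\langle v,e_2\rangle}{\sqrt Y},\ \frac{Yv(z)}{\delta}\right).
$$
This lattice has covolume one. For $\varepsilon=\delta Y^{-3/2}$, the line \eqref{eqn:zoom} is $\ell(n,h)$, and \eqref{eqn:gradient} becomes
\begin{equation}\label{eqn:Qscaled}
Q(v)=Y\left(|n|^2-\varepsilon^2h^2\right).
\end{equation}

We use the equidistribution of expanding horospheres in the following form (see \cite[Section 5]{MS}). For $\alpha\in\R^2$, put
$$
U(\alpha):=\begin{pmatrix}1&0&0\\0&1&0\\\alpha_1&\alpha_2&1\end{pmatrix},\qquad A_Y:=\diag\left(Y^{-1/2},Y^{-1/2},Y\right).
$$
If $\alpha$ is random with an absolutely continuous distribution, then $(\alpha,A_YU(\alpha)\Z^3)$ converges in distribution to $(\alpha,\Lambda)$ as $Y\to\infty$, where $\Lambda$ is Haar-random and independent of $\alpha$.

\begin{proposition}\label{prop:equi}
If $z$ has an absolutely continuous distribution, then $\Lambda_{z,Y}$ converges in distribution to a Haar-random lattice as $Y\to\infty$.
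\end{proposition}

\begin{proof}
Identify $L$ with $\Z^3$. For $z$ outside at most one geodesic, we may write
$$
v(z)=\lambda(z)\left(\alpha_1(z)v_1+\alpha_2(z)v_2+v_3\right)
$$
with $\lambda(z)\neq0$. The map $z\mapsto\alpha(z)$ is a diffeomorphism onto its image, so $\alpha(z)$ has an absolutely continuous distribution. The matrix of $v\mapsto(\langle v,e_1\rangle,\langle v,e_2\rangle,v(z)/\delta)$ has determinant $\pm1$ and factors as
$$
\begin{pmatrix}B(z)&b(z)\\0&\lambda(z)/\delta\end{pmatrix}U(\alpha(z)),
$$
where $B(z)$ is a $2\times2$ block. It follows that
$$
\Lambda_{z,Y}=\begin{pmatrix}B(z)&Y^{-3/2}b(z)\\0&\lambda(z)/\delta\end{pmatrix}A_YU(\alpha(z))\Z^3.
$$
The first factor converges to a matrix of determinant $\pm1$ which depends continuously on $\alpha(z)$. Every such matrix preserves the Haar measure on the space of lattices, so the claim follows from the result quoted above.
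\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $f$ be a test function, supported on lines at distance at most $\rho$ from the origin. Then $f(\ell(n,h))$ vanishes unless $|h|\leq\rho|n|$, and it extends continuously to $\R^3\setminus\{0\}$. Define
\begin{equation}\label{eqn:G}
G_f(t,\Lambda):=\frac12\sum_{\substack{(n,h)\in\Lambda\text{ primitive}\\0<|n|\leq t}}f(\ell(n,h)),
\end{equation}
so that $G_f(1,\Lambda)=f(\LL(\Lambda))$. Suppose that $\varepsilon=\delta Y^{-3/2}<1/\rho$. With $t:=\sqrt{X/Y}$, equation \eqref{eqn:Qscaled} gives
\begin{equation}\label{eqn:sandwich}
G_f\left(t,\Lambda_{z,Y}\right)\leq f\left(\LL(\{1,\dots,X\},z,\varepsilon)\right)\leq G_f\left(\frac{t}{\sqrt{1-\varepsilon^2\rho^2}},\Lambda_{z,Y}\right).
\end{equation}
We take $Y=X$. The function $G_f$ is continuous at $(1,\Lambda)$ whenever $\Lambda$ has no point on the cylinder $|n|=1$, which is the case for almost all $\Lambda$. By Proposition \ref{prop:equi} and the continuous mapping theorem, both bounds in \eqref{eqn:sandwich} converge in distribution to $f(\LL(\Lambda))$.
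\end{proof}

\section{Sparse sets of discriminants}\label{sec:poisson}

In this final section, we prove Theorem \ref{thm:poisson}. The probabilistic part is the classical argument that independent thinning leads to a Poisson process. Since we keep or discard all geodesics of a given discriminant at once, we must first show that two of them rarely pass close to the same point.

\begin{lemma}\label{lem:pairs}
Let $K\subset\HH$ be compact. Then
$$
\sum_{v,v'}\frac{1}{\vartheta(v,v')}\ll_KX^2,
$$
where the sum runs over linearly independent $v,v'\in L$ with $Q(v)=Q(v')\leq X$ whose geodesics meet $K$, and $\vartheta(v,v')\in(0,\frac{\pi}{2}]$ is the Euclidean angle between $\R v$ and $\R v'$.
\end{lemma}

\begin{proof}
After changing the sign of $v'$, we may assume that $\vartheta$ is the angle between $v$ and $v'$. By \eqref{eqn:compare}, the unit vectors $v/\|v\|$ and $v'/\|v'\|$ lie in a set on which $Q\gg1$. The map $\omega\mapsto\omega/\sqrt{Q(\omega)}$ is Lipschitz on this set. As $Q(v)=Q(v')\leq X$, we conclude that $\|v-v'\|\ll\sqrt X\,\vartheta$.

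Write $v-v'=du$ with $d\in\N$ and $u\in L$ primitive. The vector $v+v'$ has norm $O(\sqrt X)$ and lies in $L\cap u^{\perp}$. This rank two lattice has Euclidean covolume $\asymp\|u\|$, and its nonzero vectors have norm $\gg1$. Given $d$ and $u$, there are therefore
$$
\ll\frac{X}{\|u\|}+\sqrt X\ll\frac{X}{\|u\|}
$$
choices for $v+v'$. The sum is thus
$$
\ll\sum_{d\geq1}\ \sum_{0<\|u\|\ll\sqrt X/d}\frac{\sqrt X}{d\|u\|}\cdot\frac{X}{\|u\|}\ll X^2\sum_{d\geq1}\frac1{d^2}\ll X^2,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Denote the left-hand side by $\Phi(\DD)$, and put $g:=1-e^{-f}$ and $I:=\int g\,d\nu$. Changing the distribution of $z$ changes $\Phi$ by at most the total variation distance. We may hence assume that $z$ has a bounded density with compact support. It suffices to show that $\EE\,\Phi^k\to e^{-kI}$ for $k=1$ and $k=2$.

Let $z_1,\dots,z_k$ be independent copies of $z$. Consider the pairs $(j,S)$, where $S$ is a geodesic of discriminant at most $X$ whose line \eqref{eqn:zoom} at $z_j$ lies in the support of $f$. Let $f_{j,S}$ be the value of $f$ on this line, and let $W_D$ be the sum of the $f_{j,S}$ over the pairs of discriminant $D$. Averaging over $\DD$ first, we find that
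\begin{equation}\label{eqn:product}
\EE\,\Phi^k=\EE\prod_{D\leq X}\left(1-\eta\left(1-e^{-W_D}\right)\right).
\end{equation}
Let $R$ be the number of ways to choose two distinct pairs $(j,S)$ and $(j',S')$ with the same discriminant. Then
$$
0\leq\sum_{(j,S)}\left(1-e^{-f_{j,S}}\right)-\sum_{D\leq X}\left(1-e^{-W_D}\right)\leq R.
$$
Since $\eta\to0$ and the product in \eqref{eqn:product} lies in $[0,1]$, it remains to prove that
\begin{equation}\label{eqn:claims}
\eta\sum_{(j,S)}\left(1-e^{-f_{j,S}}\right)\to kI\qquad\text{and}\qquad\eta R\to0
\end{equation}
in probability.

For the first claim, put $Y:=\eta^{2/3}X$. Then $Y\to\infty$ and $\varepsilon=\delta Y^{-3/2}$, so \eqref{eqn:sandwich} applies to the test function $g$ with $t=\eta^{-1/3}$. The function $g(\ell(n,h))$ is homogeneous of degree zero. Viewing \eqref{eqn:G} as a Riemann sum and using M\"obius inversion, we obtain
$$
\lim_{t\to\infty}\frac{G_g(t,\Lambda)}{t^3}=\frac1{2\zeta(3)}\int_{|n|\leq1}\int_{\R}g(\ell(n,h))\,dh\,dn=I,
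$$
uniformly for $\Lambda$ in compact sets. By Proposition \ref{prop:equi}, the lattices $\Lambda_{z_j,Y}$ are tight as $Y\to\infty$. This proves the first claim.

For the second, all relevant geodesics meet a fixed compact set, and $(j,S_v)$ can occur only if $|v(z_j)|\ll\varepsilon\|v\|$. After radial projection to the Euclidean unit sphere, this confines $z_j$ to a band of width $O(\varepsilon)$ around a great circle. Two distinct pairs $(j,S_v)$ and $(j',S_{v'})$ hence occur together with probability $O(\varepsilon^2/\vartheta(v,v'))$ if $j=j'$, and with probability $O(\varepsilon^2)$ if $j\neq j'$. In the latter case the two geodesics may coincide, and by \eqref{eqn:compare} this accounts for $O(X^{3/2})$ terms. Lemma \ref{lem:pairs} now gives
$$
\eta\,\EE R\ll\eta\varepsilon^2X^2\ll\frac1{\eta X}\longrightarrow0.
$$
This establishes \eqref{eqn:claims} and completes the proof.
\end{proof}

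\end{document}
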